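\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[equation]{Assumption}

\title[A short proof for bilinear rough commutators]
{A short proof of the sparse and joint oscillation bounds for bilinear rough commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

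\begin{document}

\begin{abstract}
We give a short, self-contained proof of Wu's sparse bound, with constant $O(s/(s-1))$, for iterated commutators of bilinear singular integrals with bounded mean-zero angular kernel. Frequency decay comes from Young's convolution inequality, and the dependence on $s$ comes from the three lines theorem on a dyadic tree. No earlier estimate for rough or multilinear singular integrals is used.

We also reprove the necessary and the sufficient joint oscillation conditions for two symbols. One testing inequality gives all the lower bounds. The upper bounds are obtained in strong form throughout, including the quasi-Banach range.
\end{abstract}

\maketitle

\section{Introduction and main results}

The size of a commutator reflects the oscillation of its symbols. For one symbol and the Riesz transforms, the correct measure is the $\mathrm{BMO}$ norm \cite{CRW}. For two different symbols, Hyt\"onen, Li, and Oikari \cite{HLO} found that one should measure the two oscillations jointly. Wu \cite{Wu} recently developed such a theory for bilinear rough singular integrals. The purpose of this paper is to give a simpler proof of Wu's theorems.

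Throughout, $d\ge1$, the function $\Omega\in L^\infty(S^{2d-1})$ has mean zero and is extended homogeneously of degree zero, and
\[
T_\Omega(f_1,f_2)(x)=\operatorname{p.v.}\int_{\R^{2d}}K(y)f_1(x-y_1)f_2(x-y_2)\,dy,
\qquad K(y)=\frac{\Omega(y)}{|y|^{2d}}.
\]
These operators were introduced by Coifman and Meyer \cite{CM}. Grafakos, He, and Honz\'ik \cite{GHH} proved their boundedness by expanding the multiplier in wavelets. Bhojak and Shrivastava \cite{BS} gave a second proof, through a single-scale smoothing estimate obtained from local Fourier series.

Barron \cite{Barron} proved a sparse bound for $T_\Omega$ by combining \cite{GHH} with the stopping collections of Conde-Alonso, Culiuc, Di Plinio, and Ou \cite{CCDO}. Unbounded angular kernels are treated in \cite{GWX,DX}, and a general multi-scale framework is developed in \cite{CDY}. For linear operators, Laukkarinen and Lorist \cite{LL} showed that a sparse bound passes automatically to commutators. The proof in \cite{Wu} takes the frequency decay from \cite{GHH} and the localized estimates from \cite{Barron}, and follows the constants through a real interpolation argument with cancellation in each of the three positions.

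We use none of these results. Our tools are Plancherel's theorem, Young's inequality, the maximal and differentiation theorems, the Calder\'on--Zygmund decomposition, and the three lines theorem.

To state the results, let
\[
[b,T]_1(f_1,f_2)=bT(f_1,f_2)-T(bf_1,f_2),
\]
define $[b,T]_2$ likewise, and put $C^{i,j}_{\vec b}(T)=[b_1,[b_2,T]_j]_i$. All symbols are complex-valued. With $b^Q=b-\langle b\rangle_Q$, the joint oscillations of \cite{HLO} are
\[
S_{r,t}=\sup_Q\langle|b_1^Q|\rangle_{r,Q}\langle|b_2^Q|\rangle_{t,Q},
\qquad
T_u=\sup_Q\langle|b_1^Qb_2^Q|\rangle_{u,Q}.
\]
The partial transposes of $T$ are defined by
\[
\langle T^{*2}(f,g),h\rangle=\langle T(f,h),g\rangle=\langle T^{*1}(g,h),f\rangle .
\]
We begin with the two-sided comparison and then state the theorems behind it.

\begin{cor}[Two-sided estimates]\label{cor:main}
Suppose that Assumption~\ref{ass} holds, that $b_1,b_2\in L^3_\loc(\R^d)$, and that $\varepsilon>0$. Then
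\[
S_{2,2}+T_1\lesssim_\Omega
\|C^{1,2}_{\vec b}(T_\Omega)\|_{L^2\times L^2\to L^1}
\lesssim_{d,\varepsilon}\|\Omega\|_\infty(S_{2+\varepsilon,2+\varepsilon}+T_{1+\varepsilon}).
\]
If also $b_1b_2\in L^2_\loc(\R^d)$, then
\begin{align*}
S_{2,2}+T_2&\lesssim_\Omega
\|C^{1,1}_{\vec b}(T_\Omega^{*2})\|_{L^2\times L^\infty\to L^2}
=\|C^{2,2}_{\vec b}(T_\Omega^{*1})\|_{L^\infty\times L^2\to L^2}\\
&\lesssim_{d,\varepsilon}\|\Omega\|_\infty(S_{2+\varepsilon,2+\varepsilon}+T_{2+\varepsilon}).
\end{align*}
\end{cor}

It is convenient to treat all commutators at once. Given symbols $b_1,\dots,b_k$ and pairs $J_l=\{i_l<j_l\}\subset\{1,2,3\}$, set
\begin{gather*}
B(x_1,x_2,x_3)=\prod_{l=1}^k\bigl(b_l(x_{j_l})-b_l(x_{i_l})\bigr),\\
\Lambda^B(f_1,f_2,f_3)=\int_{\R^{3d}}K(x_3-x_1,x_3-x_2)B(x)\prod_{j=1}^3f_j(x_j)\,dx.
\end{gather*}
The integral is understood as the sum $\sum_{\nu\in\Z}\Lambda^B_\nu$ of its pieces at the scales $2^\nu$; see Section~\ref{sec:trunc}. We write $\Lambda^B(\vec f\,)=\langle T^B(f_1,f_2),f_3\rangle$. A commutation in input position $i$ corresponds to the pair $\{i,3\}$. For $k=2$ and $J_1=J_2=\{1,2\}$, expansion of the commutators gives
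\begin{equation}\label{eq:transpose}
\langle C^{1,1}_{\vec b}(T_\Omega^{*2})(f,g),h\rangle
=\Lambda^B(f,h,g)
=\langle C^{2,2}_{\vec b}(T_\Omega^{*1})(g,h),f\rangle .
\end{equation}

Let $\Pi=J_1\times\dots\times J_k$; an element $\pi\in\Pi$ assigns each symbol to one of its two variables. Since $B$ does not change when constants are subtracted from the symbols, for every cube $Q$ we have
\begin{equation}\label{eq:expand}
B(x)=\sum_{\pi\in\Pi}\pm\prod_{j=1}^3b^Q_{\pi,j}(x_j),
\qquad
b^Q_{\pi,j}=\prod_{l:\,\pi_l=j}b_l^Q .
\end{equation}

\begin{thm}[Quantitative sparse domination]\label{thm:sparse}
Let $k\ge0$ and $b_1,\dots,b_k\in L^1_\loc(\R^d)$. Let $f_1,f_2,f_3$ have compact support, with $f_j\prod_{l\in I}b_l\in L^1$ for every $I\subset\{1,\dots,k\}$. Then, for $1<s<\infty$,
\[
\sum_{\nu\in\Z}|\Lambda^B_\nu(\vec f\,)|
\lesssim_{d,k}\frac{s}{s-1}\|\Omega\|_\infty
\sup_{\mathcal S}\sum_{Q\in\mathcal S}|Q|\sum_{\pi\in\Pi}\prod_{j=1}^3
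\langle|b^Q_{\pi,j}f_j|\rangle_{s,Q},
\]
where $\mathcal S$ ranges over the $(2\cdot3^d)^{-1}$-sparse families.
\end{thm}

In particular, let $C$ be the commutator of $T_\Omega$ with one symbol $b\in L^{3k}_\loc$, taken $k_1$ times in the first position and $k_2$ times in the second, where $k=k_1+k_2$. For $f_j\in L^\infty_c$ and $m_3=k-m_1-m_2$, the theorem gives the sparse bound of \cite{Wu}:
\[
|\langle C(f_1,f_2),f_3\rangle|\lesssim_{d,k}\frac{s}{s-1}\|\Omega\|_\infty
\sum_{m_1=0}^{k_1}\sum_{m_2=0}^{k_2}\sup_{\mathcal S}\sum_{Q\in\mathcal S}|Q|
\prod_{j=1}^3\langle|b^Q|^{m_j}|f_j|\rangle_{s,Q}.
\]

\begin{thm}[Lower bounds]\label{thm:lower}
Suppose that Assumption~\ref{ass} holds and that $b_1,b_2\in L^2_\loc(\R^d)$.

\textup{(i)} $S_{2,2}+T_1\lesssim_\Omega\|C^{1,2}_{\vec b}(T_\Omega)\|_{L^2\times L^2\to L^1}$.

\textup{(ii)} If $b_1b_2\in L^2_\loc(\R^d)$, then
\[
S_{2,2}+T_2\lesssim_\Omega\|C^{1,1}_{\vec b}(T_\Omega^{*2})\|_{L^2\times L^\infty\to L^2}
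=\|C^{2,2}_{\vec b}(T_\Omega^{*1})\|_{L^\infty\times L^2\to L^2}.
\]
\end{thm}

\begin{thm}[Upper bounds]\label{thm:upper}
Let $k=2$, $b_1,b_2\in L^3_\loc(\R^d)$, $1<p_1,p_2\le\infty$, and $1/p=1/p_1+1/p_2>0$. For $\varepsilon>0$, put
\[
t_1=p_1'+\varepsilon,\qquad t_2=p_2'+\varepsilon,\qquad t_3=\max\{p,1\}+\varepsilon,
\]
and let $\omega_{jj}=T_{t_j}$ and $\omega_{ij}=S_{t_i,t_j}$ for $i\ne j$. Then
\[
\|T^B\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim_{d,p_1,p_2,\varepsilon}
\|\Omega\|_\infty\sum_{(i,j)\in J_1\times J_2}\omega_{ij}.
\]
In particular, with $u_i=\max\{p,p_i'\}+\varepsilon$ for $i=1,2$,
\begin{align*}
\|C^{1,2}_{\vec b}(T_\Omega)\|_{L^{p_1}\times L^{p_2}\to L^p}
&\lesssim_{d,p_1,p_2,\varepsilon}\|\Omega\|_\infty(T_{t_3}+S_{u_1,u_2}),\\
\|C^{i,i}_{\vec b}(T_\Omega)\|_{L^{p_1}\times L^{p_2}\to L^p}
&\lesssim_{d,p_1,p_2,\varepsilon}\|\Omega\|_\infty(T_{u_i}+S_{u_i,u_i}).
\end{align*}
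\end{thm}

The last two bounds are those of \cite{Wu}, where the target space is $L^{p,\infty}$ for $p<1$. Corollary~\ref{cor:main} follows from Theorem~\ref{thm:lower}, the identity \eqref{eq:transpose}, and Theorem~\ref{thm:upper} with $p_1=p_2=2$. One takes $J_l=\{l,3\}$ for the first assertion and $J_1=J_2=\{1,2\}$ for the second.

Three changes shorten the proof of Theorem~\ref{thm:sparse}. First, at a single scale the trilinear form is controlled by the $L^4$ norm of its multiplier, by Young's inequality. A paraproduct decomposition then sums the scales, and no wavelets or Fourier series are needed. Second, we stop on averages over the cubes $3Q$. The Calder\'on--Zygmund cubes of an input are then automatically smaller than the stopping-tree cubes they interact with, so there are no Whitney conditions and no boundary terms. Third, we interpolate the whole localized form, and not its cancellative parts. The norms involved depend only on the moduli of the inputs, so the three lines theorem applies directly.

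Several ideas are borrowed. The splitting of a rough kernel into smooth pieces with Fourier decay is due to Duoandikoetxea and Rubio de Francia \cite{DR}, and the grouping of those pieces follows Hyt\"onen, Roncal, and Tapiola \cite{HRT} and \cite{Wu}. The exponent $4$ appears in the criterion of Grafakos, He, and Slav\'ikov\'a \cite{GHS}, and a lattice version of the convolution inequality is used by Kato, Miyachi, and Tomita \cite{KMT}. Real interpolation of localized forms is used by Di Plinio, Hyt\"onen, and Li \cite{DHL} and in \cite{Barron}. The stopping argument with tripled cubes and recentered symbols is modelled on \cite{Lerner,LOR,Wu}. In the lower bounds we keep the density point and the four tests of \cite{Wu}. A different normalization of the tests lets one error estimate replace the three used there.

Section~\ref{sec:prelim} contains the definitions. Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}, and Theorems~\ref{thm:lower} and~\ref{thm:upper} in Section~\ref{sec:joint}.

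\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and sparse families}

Cubes are half-open and axis-parallel. A cube $Q$ has side length $\ell(Q)$, and $3Q$ is its concentric triple. We write
\[
\langle f\rangle_Q=\fint_Qf,\qquad
\langle|f|\rangle_{r,Q}=\langle|f|^r\rangle_Q^{1/r},\qquad
M_rf(x)=\sup_{Q\ni x}\langle|f|\rangle_{r,Q},
\]
and $\langle f,g\rangle=\int fg$. The exponent conjugate to $s$ is $s'$, and $0\cdot\infty=0$. Unless indicated otherwise, implicit constants depend only on $d$.

A family $\mathcal S$ of cubes is $\eta$-sparse if there are disjoint sets $E_Q\subset Q$ with $|E_Q|\ge\eta|Q|$. For such a family and any measurable $W\ge0$,
\begin{equation}\label{eq:embed}
\sum_{Q\in\mathcal S}|Q|\inf_QW\le\eta^{-1}\int W.
\end{equation}

\subsection{Scales and limiting forms}\label{sec:trunc}

For a function $G$ on $\R^{2d}$, put $G_\nu(y)=2^{-2d\nu}G(2^{-\nu}y)$. If $G$ is bounded and $h_j\in L^1$, put
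\begin{gather*}
\Lambda[G](\vec h)=\int_{\R^{3d}}G(x_3-x_1,x_3-x_2)\prod_{j=1}^3h_j(x_j)\,dx=\int_{\R^{2d}}G\,\Phi(\vec h),\\
\Phi(\vec h)(y)=\int_{\R^d}h_1(x-y_1)h_2(x-y_2)h_3(x)\,dx .
\end{gather*}
The Fourier transform of $\Phi(\vec h)$ is
\begin{equation}\label{eq:Phihat}
\widehat h_1(-\xi_1)\,\widehat h_2(-\xi_2)\,\widehat h_3(\xi_1+\xi_2).
\end{equation}

Fix a smooth function $\chi$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and let
\[
H(y)=K(y)\bigl(\chi(|y|)-\chi(2|y|)\bigr).
\]
Then $H$ has integral zero, is supported in $|y|\le1/2$, satisfies $|H|\lesssim\|\Omega\|_\infty$, and $K=\sum_\nu H_\nu$. In polar coordinates, one integration by parts in the radial variable gives
\begin{equation}\label{eq:decay}
|\widehat H(\zeta)|\lesssim\|\Omega\|_\infty\int_{S^{2d-1}}\min\{1,|\theta\cdot\zeta|^{-1}\}\,d\sigma(\theta)
\lesssim\|\Omega\|_\infty|\zeta|^{-1/2}.
\end{equation}

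We define $\Lambda^B_\nu$ by inserting the factor $B(x)$ in the integral $\Lambda[H_\nu]$, and $\Lambda^B=\sum_\nu\Lambda^B_\nu$. The partial sums are the smooth truncations of \cite{Wu}. Theorem~\ref{thm:sparse} presupposes no convergence, and it implies that the series converges absolutely in all the cases we need (Corollary~\ref{cor:limit}). For $B=1$ and $f_j\in C_c^\infty$, the function $\Phi=\Phi(\vec f\,)$ is smooth with compact support, and the sum is the principal value $\int K(y)(\Phi(y)-\Phi(0)\one_{|y|\le1})\,dy$.

Commutator norms are the norms of the corresponding trilinear forms. The upper bounds will be proved for all $f_j\in L^\infty_c$ and then extended. The lower bounds use only \emph{admissible} triples: those $f_j\in L^\infty_c$ for which both symbols are bounded on $\{f_j\ne0\}$. They therefore hold for every realization of the commutator that agrees with the form on these triples.

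\subsection{Geometric non-degeneracy}

The following hypothesis of \cite{Wu} is needed only for the lower bounds. On $S^0$ we use counting measure.

\begin{ass}\label{ass}
For some set $F\subset S^{d-1}$ of positive measure, some $\delta,\kappa>0$, and some $\lambda\in\mathbb C$ with $|\lambda|=1$,
\[
\Re[\lambda\Omega(\theta+h,\theta-h)]\ge\kappa
\qquad\text{for a.e. }\theta\in F,\ |h|<\delta .
\]
\end{ass}

The notation $\lesssim_\Omega$ allows dependence on $d$, $\Omega$, and these data.

\section{Sparse domination}\label{sec:sparse}

We first sum the scales for bounded inputs. We then prove an estimate on dyadic trees, from which Theorem~\ref{thm:sparse} follows by one stopping argument.

\subsection{Bounded inputs}

For $n\ge1$ and $0<\tau\le1$, an \emph{$(n,\tau)$-kernel} is a smooth function $G$ supported in the unit ball of $\R^{2d}$ such that
\[
\int G=0,\qquad |G|\le1,\qquad |\nabla G|\le2^n,\qquad |\widehat G|\le\tau^4 .
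\]

\begin{lem}[One scale]\label{lem:one}
If $G$ is an $(n,\tau)$-kernel, $\nu\in\Z$, and $(q_1,q_2,q_3)$ is a permutation of $(2,2,\infty)$, then
\[
|\Lambda[G_\nu](\vec h)|\lesssim\tau^2\prod_{j=1}^3\|h_j\|_{q_j}.
\]
\end{lem}

\begin{proof}
By dilation we may take $\nu=0$. Young's inequality states that
\[
\iint u(\xi_1)v(\xi_2)w(\xi_1+\xi_2)\,d\xi_1\,d\xi_2\le\|u\|_{3/2}\|v\|_{3/2}\|w\|_{3/2}.
\]
Applied to the $4/3$-th power of the modulus of \eqref{eq:Phihat}, it gives $\|\widehat{\Phi(\vec h)}\|_{4/3}\le\prod_j\|h_j\|_2$. Also $\|\widehat G\|_4\le\|\widehat G\|_\infty^{1/2}\|G\|_2^{1/2}\lesssim\tau^2$. Hence, for compactly supported $h_j\in L^2$, Parseval's identity yields
\[
|\Lambda[G](\vec h)|\lesssim\tau^2\prod_{j=1}^3\|h_j\|_2 .
\]
In general, apply this to $(h_1\one_{3Q},h_2\one_{3Q},h_3\one_Q)$ for each unit dyadic cube $Q$, and sum over $Q$ by the Cauchy--Schwarz inequality.
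\end{proof}

\begin{lem}[All scales]\label{lem:all}
If $G$ is an $(n,\tau)$-kernel, $L$ is a cube, and $|h_j|\le\one_{3L}$, then
\[
\sum_{\nu\in\Z}|\Lambda[G_\nu](\vec h)|\lesssim n\tau|L|.
\]
\end{lem}

\begin{proof}
Let $\varphi$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $a\in\Z$, let $h_j^a$ have Fourier transform $\varphi(2^{-a}\xi)\widehat h_j(\xi)$, and put
\[
\Psi^a=\Phi(h_1^a,h_2^a,h_3^a)-\Phi(h_1^{a-1},h_2^{a-1},h_3^{a-1}).
\]
In $L^3$, the function $h_j^a$ tends to $h_j$ as $a\to\infty$ and to $0$ as $a\to-\infty$. Thus $\Phi(\vec h)=\sum_a\Psi^a$ uniformly.

Substitute $h_j^a=h_j^{a-4}+u_j$ and $h_j^{a-1}=h_j^{a-4}+v_j$ in $\Psi^a$ and expand. The two terms containing no $u_j$ or $v_j$ cancel. The terms containing exactly one combine into
\[
\Phi(h_1^a-h_1^{a-1},h_2^{a-4},h_3^{a-4})
\]
and its two analogues. These vanish by \eqref{eq:Phihat}, since a frequency of size at least $2^{a-1}$ is not the sum of two of size at most $2^{a-3}$. Eight terms remain. In each, all three entries are $O(1)$ pointwise, and at least two are among the $u_j,v_j$. With $e_a=\sum_j(\|u_j\|_2^2+\|v_j\|_2^2)$, the Cauchy--Schwarz inequality, Lemma~\ref{lem:one}, and Plancherel's theorem give, respectively,
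\[
\|\Psi^a\|_\infty\lesssim e_a,\qquad
\Bigl|\int G_\nu\Psi^a\Bigr|\lesssim\tau^2e_a,\qquad
\sum_ae_a\lesssim|L|.
\]

By \eqref{eq:Phihat}, the spectrum of $\Psi^a$ lies in $2^{a-2}\le|\zeta|\le2^{a+2}$. Therefore $\Psi^a=\Psi^a*\psi_{-a}$ for a fixed even Schwartz function $\psi$ of integral zero. Put $i=a+\nu$. Using first $\int G=0$, and then $\int\psi=0$ and $|\nabla G|\le2^n$, we have
\[
\|G_\nu*\psi_{-a}\|_1=\|G*\psi_{-i}\|_1\lesssim\min\{2^i,2^{n-i}\}.
\]
Altogether,
\[
\Bigl|\int G_\nu\Psi^a\Bigr|\lesssim e_a\min\{\tau^2,2^i,2^{n-i}\}
\le e_a\,\tau\min\{1,2^i,2^{n-i}\}^{1/2}.
\]
The sum over $\nu$ is $O(n\tau e_a)$, and it remains to sum over $a$.
\end{proof}

\subsection{The rough form on a tree}

Let $P$ be a dyadic cube and $\mathcal L$ a disjoint family of proper dyadic subcubes of $P$. The dyadic cubes $Q\subset P$ that are contained in no member of $\mathcal L$ form a \emph{tree} $\cT$ with top $P$. Put
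\[
\|h\|_{s,\cT}=\sup_{Q\in\cT}\langle|h|\rangle_{s,3Q}.
\]
Fix a finitely supported sequence with $|\theta_\nu|\le1$; no constant will depend on it. For bounded $G$ supported in the unit ball, define
\[
\Lambda_Q[G](\vec h)=\theta_\nu\Lambda[G_\nu](h_1,h_2,h_3\one_Q)\quad\text{if }\ell(Q)=2^\nu,
\qquad
\Lambda_\cT[G]=\sum_{Q\in\cT}\Lambda_Q[G].
\]
The kernel of $\Lambda_Q[G]$ is supported in $3Q\times3Q\times Q$. Only finitely many cubes contribute to $\Lambda_\cT[G]$, so this form has a bounded kernel supported in $(3P)^3$.

\begin{prop}[Tree estimate]\label{prop:tree}
For $1<s<\infty$ and every tree $\cT$ with top $P$,
\[
|\Lambda_\cT[H](\vec h)|\lesssim s'\|\Omega\|_\infty|P|\prod_{j=1}^3\|h_j\|_{s,\cT}.
\]
\end{prop}

\begin{proof}
We may assume that $\|\Omega\|_\infty=1$ and that the inputs are supported in $3P$. In the first three steps, $G$ is an $(n,\tau)$-kernel.

\smallskip
\noindent\emph{Step 1: bounded inputs.} We claim that
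\begin{equation}\label{eq:infty}
|\Lambda_\cT[G](\vec h)|\lesssim n\tau|P|\qquad\text{if }|h_j|\le1 .
\end{equation}
For a dyadic cube $L$, Lemma~\ref{lem:all} gives
\[
\Bigl|\sum_{Q\subset L}\Lambda_Q[G](\vec h)\Bigr|
\le\sum_{2^\nu\le\ell(L)}\bigl|\Lambda[G_\nu](h_1\one_{3L},h_2\one_{3L},h_3\one_L)\bigr|
\lesssim n\tau|L|.
\]
The sum over $\cT$ is the sum over $Q\subset P$ minus the sums over $Q\subset L$, $L\in\mathcal L$. Since these $L$ are disjoint, \eqref{eq:infty} follows.

\smallskip
\noindent\emph{Step 2: bounded averages.} We claim that
\begin{equation}\label{eq:one}
|\Lambda_\cT[G](\vec h)|\lesssim n|P|\qquad\text{if }\|h_j\|_{1,\cT}\le1 .
\end{equation}
On each of the $3^d$ dyadic cubes forming $3P$, the average of $|h_j|$ is at most $3^d$. The Calder\'on--Zygmund decomposition in these cubes at height $3^d$ gives $h_j=g_j+\beta_j$, where $|g_j|\le6^d$ and $\beta_j=\sum_I\beta_{j,I}$. Here the dyadic cubes $I$ are disjoint, $\ell(I)<\ell(P)$, and $\langle|h_j|\rangle_I>3^d$. Each $\beta_{j,I}$ is supported in $I$ and has integral zero, and $\sum_I\|\beta_{j,I}\|_1\lesssim|P|$.

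If $Q\in\cT$ and $I$ meets $3Q$, then $\ell(I)<\ell(Q)$. Otherwise $Q$ lies in a cube $Q'\in\cT$ with $\ell(Q')=\ell(I)$. Then $I\subset3Q'$, which gives the contradiction $\langle|h_j|\rangle_I\le3^d\langle|h_j|\rangle_{3Q'}\le3^d$. Consequently $I\subset 3Q$, and $\one_Q$ is constant on $I$.

By trilinearity, it suffices to bound the form on the four triples
\[
(g_1,g_2,g_3),\qquad(\beta_1,h_2,h_3),\qquad(g_1,\beta_2,h_3),\qquad(g_1,g_2,\beta_3).
\]
The first is covered by \eqref{eq:infty}. In each of the others, consider one $\beta_{j,I}$ and one $Q\in\cT$ with $I\subset3Q$. As $x_j$ ranges over $I$, the kernel $G_\nu(x_3-x_1,x_3-x_2)\one_Q(x_3)$ has oscillation
\[
\lesssim|Q|^{-2}\min\{1,2^n\ell(I)/\ell(Q)\}.
\]
The other two entries have integrals $O(|Q|)$ in modulus over $3Q$. The contribution of the pair $(I,Q)$ is therefore
\[
\lesssim\min\{1,2^n\ell(I)/\ell(Q)\}\,\|\beta_{j,I}\|_1 .
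\]
For fixed $I$ there are at most $3^d$ such cubes $Q$ at each scale, and all are larger than $I$. Their total contribution is $O(n\|\beta_{j,I}\|_1)$. Summing over $I$ proves \eqref{eq:one}.

\smallskip
\noindent\emph{Step 3: interpolation.} From now on, let $\|h_j\|_{s,\cT}\le1$. For $0\le\Re z\le1$, put $h_{j,z}=|h_j|^{sz}\sgn h_j$, with value $0$ where $h_j=0$. Since $|h_{j,z}|\le1+|h_j|^s\in L^1(3P)$, the function
\[
z\longmapsto\Lambda_\cT[G](h_{1,z},h_{2,z},h_{3,z})
\]
is bounded and continuous on the strip and holomorphic inside it. On $\Re z=0$ we have $|h_{j,z}|\le1$, so \eqref{eq:infty} applies. On $\Re z=1$ we have $\|h_{j,z}\|_{1,\cT}\le1$, so \eqref{eq:one} applies. The three lines theorem at $z=1/s$ gives
\begin{equation}\label{eq:interp}
|\Lambda_\cT[G](\vec h)|\lesssim n\tau^{1/s'}|P|.
\end{equation}

\smallskip
\noindent\emph{Step 4: the rough kernel.} Let $N=\lceil s'\rceil$. Take a smooth $\phi\ge0$ of integral $1$ supported in $|y|\le1/2$, and put
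\[
G^0=H*\phi_{-N},\qquad G^m=H*\phi_{-(m+1)N}-H*\phi_{-mN}\quad(m\ge1).
\]
These kernels are supported in the unit ball and have integral zero. They satisfy $|G^m|\lesssim1$ and $|\nabla G^m|\lesssim2^{(m+1)N}$. Moreover $|\widehat{G^0}|\lesssim1$, and for $m\ge1$, by \eqref{eq:decay},
\[
|\widehat{G^m}(\zeta)|\lesssim|\zeta|^{-1/2}\min\{1,2^{-mN}|\zeta|\}\le2^{-mN/2}.
\]
Thus, up to a dimensional factor, $G^m$ is an $((m+1)N,2^{-mN/8})$-kernel. The series $\sum_mG^m$ converges to $H$ boundedly and almost everywhere. By dominated convergence and \eqref{eq:interp},
\[
|\Lambda_\cT[H](\vec h)|\lesssim|P|\sum_{m\ge0}(m+1)N\,2^{-m/8}\lesssim s'|P|.\qedhere
\]
\end{proof}

\subsection{Commutators of every order}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By duality, it suffices to bound $\sum_\nu\theta_\nu\Lambda^B_\nu(\vec f\,)$ for a finitely supported sequence with $|\theta_\nu|\le1$. Choose $\nu_0$ above its support. The initial stopping cubes are the dyadic cubes of side $2^{\nu_0}$.

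Given a stopping cube $P$, let $\mathcal H_P$ consist of the functions $b^{3P}_{\pi,j}f_j$; there are at most $3\cdot2^k$ of them. The children of $P$ are the maximal dyadic cubes $L\subset P$ such that
\[
\langle|h|^s\rangle_{3L}>A\langle|h|^s\rangle_{3P}\qquad\text{for some }h\in\mathcal H_P.
\]
Apply the weak type $(1,1)$ inequality for the maximal function to each $|h|^s\one_{3P}$; a function whose average on the right is $0$ or $\infty$ selects no cube. For a large $A=A(d,k)>1$, the children have total measure at most $|P|/2$. They define a tree $\cT(P)$ with top $P$, on which
\[
\|h\|_{s,\cT(P)}\le A\langle|h|\rangle_{s,3P}\qquad(h\in\mathcal H_P).
\]

Repeat the construction in each child. The family $\mathcal P$ of all stopping cubes is $1/2$-sparse, so $\{3P:P\in\mathcal P\}$ is $(2\cdot3^d)^{-1}$-sparse. The trees $\cT(P)$ partition the dyadic cubes of side at most $2^{\nu_0}$. On $\cT(P)$, expand $B$ by \eqref{eq:expand} with the cube $3P$. This gives the identity
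\[
\sum_\nu\theta_\nu\Lambda^B_\nu(\vec f\,)
=\sum_{P\in\mathcal P}\sum_{\pi\in\Pi}\pm\Lambda_{\cT(P)}[H]
\bigl(b^{3P}_{\pi,1}f_1,\,b^{3P}_{\pi,2}f_2,\,b^{3P}_{\pi,3}f_3\bigr),
\]
in which only finitely many terms are nonzero. By Proposition~\ref{prop:tree}, each term is
\[
\lesssim_{d,k}s'\|\Omega\|_\infty|P|\prod_{j=1}^3\langle|b^{3P}_{\pi,j}f_j|\rangle_{s,3P},
\]
and the theorem follows.
\end{proof}

\begin{cor}[Convergence]\label{cor:limit}
Let $b_1,\dots,b_k\in L^r_\loc$ with $k<r\le\infty$, and let $f_j\in L^\infty_c$. Then $\sum_\nu\Lambda^B_\nu(\vec f\,)$ converges absolutely, and so does each term of its expansion. As a function of any one input, $\Lambda^B$ is integration against a locally integrable function.
\end{cor}

\begin{proof}
Let $1<q_j<\infty$ with $\sum_j1/q_j=1$, and let $h_j\in L^{q_j}$ have compact support. Theorem~\ref{thm:sparse} with $k=0$ and $s<\min_j q_j$, together with \eqref{eq:embed}, gives
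\[
\sum_\nu|\Lambda[H_\nu](\vec h)|\lesssim_{d,s}\|\Omega\|_\infty\int\prod_jM_sh_j
\lesssim_{d,s,\vec q}\|\Omega\|_\infty\prod_j\|h_j\|_{q_j}.
\]
Put $3/q=1-k/r$. For a term of the expansion with $m_j$ symbols in position $j$, take $1/q_j=m_j/r+1/q$. H\"older's inequality shows that $\sum_\nu|\Lambda^B_\nu(\vec f\,)|\le C\prod_j\|f_j\|_q$ for inputs supported in a fixed cube, with $C$ independent of the inputs. Since $q<\infty$, the last assertion follows by duality.
\end{proof}

The corollary covers $b\in L^{3k}_\loc$ and $b_1,b_2\in L^3_\loc$, and it shows that $\Lambda^B$ is the termwise limit used in \cite{Wu}. Every term is also absolutely convergent on admissible triples, since its entries then lie in $L^\infty_c$.

\section{Joint oscillation conditions}\label{sec:joint}

\subsection{Necessary conditions}

In this subsection Assumption~\ref{ass} is in force, and we abbreviate $\mathcal K(x)=K(x_3-x_1,x_3-x_2)$.

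\begin{lem}[Testing inequality]\label{lem:test}
There is a constant $c=c(\Omega)>0$ with the following property. Every cube $Q$ has a translate $\widetilde Q$, at positive distance from $Q$, such that on $R=Q\times Q\times\widetilde Q$
\[
\Bigl|\int_R\mathcal KW\Bigr|\ge c|Q|\Bigl(\fint_RW-\frac18\fint_{Q\times Q}V\Bigr)
\]
whenever $0\le W(x)\le V(x_1,x_2)$ and $V\in L^1(Q\times Q)$.
\end{lem}

\begin{proof}
The cone $\Gamma=\{t\theta:t>0,\ \theta\in F\}$ has positive measure, so it has a density point $e$ with $|e|=1$. Let $\ell=\ell(Q)$ and $\widetilde Q=Q+A\ell e$, where $A$ is large. For $x\in R$, put
\[
w=x_3-\frac{x_1+x_2}2,\qquad\theta=\frac w{|w|},\qquad h=\frac{x_2-x_1}{2|w|}.
\]
Then $w\in A\ell\,U_A$, where $U_A=e+[-1/A,1/A]^d$, and
\[
(x_3-x_1,x_3-x_2)=|w|(\theta+h,\theta-h).
\]
For all large $A$, independently of $Q$, we have $|h|<\delta$, and this vector has length between $A\ell$ and $2A\ell$. Hence $\Re[\lambda\mathcal K]\ge\kappa(2A\ell)^{-2d}$ almost everywhere on $\{w\in\Gamma\}$, while $|\mathcal K|\le\|\Omega\|_\infty(A\ell)^{-2d}$ on all of $R$. With $c=\kappa(2A)^{-2d}$ and $D=1+4^d\|\Omega\|_\infty/\kappa$, this gives
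\begin{equation}\label{eq:positive}
\Re[\lambda\mathcal K]\ge c|Q|^{-2}\bigl(1-D\one_{\{w\notin\Gamma\}}\bigr)\qquad\text{a.e. on }R.
\end{equation}
For fixed $x_1,x_2\in Q$, the dilation invariance of $\Gamma$ gives
\[
\fint_{\widetilde Q}\one_{\{w\notin\Gamma\}}\,dx_3\le2^d\frac{|U_A\setminus\Gamma|}{|U_A|}.
\]
Fix $A$ so that the right-hand side is at most $1/(8D)$. Multiply \eqref{eq:positive} by $W$ and integrate. In the negative term, use $W\le V$ and integrate first in $x_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $J_l=\{l,3\}$ in part (i) and $J_1=J_2=\{1,2\}$ in part (ii). By \eqref{eq:transpose}, each norm in the statement is the norm $N$ of the corresponding $\Lambda^B$ on $L^2\times L^2\times L^\infty$. This proves the equality in (ii). We may assume $N<\infty$.

Fix $Q$, and let $R$ be as in Lemma~\ref{lem:test}. For $f_1,f_2\in L^2(Q)$ and $f_3\in L^\infty(\widetilde Q)$,
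\begin{equation}\label{eq:tested}
\Bigl|\int_R\mathcal KB\prod_jf_j(x_j)\,dx\Bigr|\le N\|f_1\|_2\|f_2\|_2\|f_3\|_\infty .
\end{equation}
Indeed, this holds for the admissible triples obtained by restricting $f_j$ to $\{|f_j|+|b_1|+|b_2|\le m\}$. Dominated convergence applies as $m\to\infty$, because $\mathcal K$ is bounded on $R$ and the hypotheses on the symbols make $B\prod_jf_j$ integrable there. Put $a_i=b_i^Q$ and $\sigma_i=\langle|a_i|\rangle_{2,Q}$.

\smallskip
\noindent(i) Since $T_1\le S_{2,2}$, it suffices to show that $\sigma_1\sigma_2\le8N/c$. By homogeneity we may assume $\sigma_1=\sigma_2=1$. Let $w_i=1+|a_i|^2$ and
\[
W(x)=\frac{|B(x)|^2}{w_1(x_3)w_2(x_3)}
=\prod_{i=1}^2\frac{|a_i(x_3)-a_i(x_i)|^2}{w_i(x_3)}.
\]
Since $\langle a_i\rangle_Q=0$, the $i$-th factor has average $1$ over $x_i\in Q$. By the Cauchy--Schwarz inequality, it is at most $w_i(x_i)$. Thus $\fint_RW=1$, and $V=w_1(x_1)w_2(x_2)$ is a majorant with average $4$. Lemma~\ref{lem:test} gives $|\int_R\mathcal KW|\ge c|Q|/2$.

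On the other hand, $W=B\cdot\overline B/(w_1w_2)(x_3)$. The second factor is a sum of four products $\prod_jf_j(x_j)$, with $f_i\in\{1,\overline{a_i}\}$ for $i=1,2$ and $|f_3|\le1$. By \eqref{eq:tested}, $|\int_R\mathcal KW|\le4N|Q|$. Hence $N\ge c/8$, as required.

\smallskip
\noindent(ii) Let $\rho=\langle|a_1a_2|\rangle_{2,Q}$. Now $B$ does not depend on $x_3$:
\[
B=\bigl[(a_1a_2)(x_1)+(a_1a_2)(x_2)\bigr]-\bigl[a_1(x_1)a_2(x_2)+a_2(x_1)a_1(x_2)\bigr].
\]
The second bracket has mean zero in each variable, so the two brackets are orthogonal in $L^2(Q\times Q)$. Therefore
\[
\fint_{Q\times Q}|B|^2
=2\rho^2+2|\langle a_1a_2\rangle_Q|^2+2\sigma_1^2\sigma_2^2+2|\langle a_1\overline{a_2}\rangle_Q|^2
\ge(\rho+\sigma_1\sigma_2)^2 .
\]
Apply Lemma~\ref{lem:test} with $W=V=|B|^2$, and apply \eqref{eq:tested} to the four terms of $\overline B$ with $f_3=1$. We obtain
\[
\tfrac78c|Q|(\rho+\sigma_1\sigma_2)^2\le\Bigl|\int_R\mathcal K|B|^2\Bigr|\le2N|Q|(\rho+\sigma_1\sigma_2).
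\]
So $\rho+\sigma_1\sigma_2\le3N/c$ for every $Q$, which proves (ii).
\end{proof}

\subsection{Sufficient conditions}

For $p\le1$ we test against a nonpositive power of a maximal function, a device familiar from extrapolation theory.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Constants may now depend on $d,p_1,p_2,\varepsilon$. Put $p_3=(\max\{p,1\})'$, so that $t_j'<p_j$ for $j=1,2,3$. Choose $1<s<\min_jt_j$ so close to $1$ that the exponents defined by $1/r_j=1/s-1/t_j$ satisfy $r_j<p_j$.

Let $f_j\in L^\infty_c$. By H\"older's inequality and $s\le r_j$, for each $\pi=(\pi_1,\pi_2)\in J_1\times J_2$,
\[
\prod_{j=1}^3\langle|b^Q_{\pi,j}f_j|\rangle_{s,Q}
\le\omega_{\pi_1\pi_2}\prod_{j=1}^3\langle|f_j|\rangle_{r_j,Q}.
\]
Put $\omega=\|\Omega\|_\infty\sum_\pi\omega_{\pi_1\pi_2}$, which we may assume finite. Let $g=T^B(f_1,f_2)$, which is locally integrable by Corollary~\ref{cor:limit}, and let $W=M_{r_1}f_1\,M_{r_2}f_2$. Then $\|W\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}$, and Theorem~\ref{thm:sparse} gives
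\begin{equation}\label{eq:W}
|\langle g,f_3\rangle|\lesssim\omega\sup_{\mathcal S}\sum_{Q\in\mathcal S}|Q|\,(\inf_QW)\,\langle|f_3|\rangle_{r_3,Q}.
\end{equation}
It suffices to prove $\|g\|_p\lesssim\omega\|W\|_p$.

If $p>1$, then \eqref{eq:embed} bounds the sum in \eqref{eq:W} by a multiple of $\int WM_{r_3}f_3\lesssim\|W\|_p\|f_3\|_{p'}$, and duality applies.

Let $p\le1$. We may assume that $f_1$ and $f_2$ are nonzero, so that $W$ is bounded away from zero on every ball $E$. Take $f_3=\overline{\sgn g}\,W^{p-1}\one_E$. Then $\langle|f_3|\rangle_{r_3,Q}\le(\inf_QW)^{p-1}$. From \eqref{eq:W} and \eqref{eq:embed}, letting $E$ increase to $\R^d$, we get $\int|g|W^{p-1}\lesssim\omega\int W^p$. H\"older's inequality now gives
\[
\int|g|^p\le\Bigl(\int|g|W^{p-1}\Bigr)^p\Bigl(\int W^p\Bigr)^{1-p}\lesssim\omega^p\int W^p .
\]

If $p_1,p_2<\infty$, the operator extends by density. Suppose that $p_2=\infty$, so that $1<p=p_1<\infty$; the case $p_1=\infty$ is symmetric. For $f_1,f_3\in L^\infty_c$, the functional $f_2\mapsto\Lambda^B(\vec f\,)$ is given by a locally integrable function, by Corollary~\ref{cor:limit}. The bound just proved shows that its $L^1$ norm is $\lesssim\omega\|f_1\|_p\|f_3\|_{p'}$. The functional therefore extends weak-$*$ continuously to $L^\infty$, and density in $f_1$ and $f_3$ gives the operator on $L^p\times L^\infty$.

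Finally, $S_{r,t}$ and $T_u$ are nondecreasing in their exponents, and $u_i=\max\{t_i,t_3\}$. The two special cases follow on taking $J_l=\{l,3\}$ and $J_1=J_2=\{i,3\}$, respectively.
\end{proof}

\end{document}
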